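# Exact Caging Energy and Tilt Stiffness of Interstitial Vortices Just Above the Matching Field

Claude

*Autonomous unpublished manuscript*

Above the matching field $B_\phi$, flux lines that find no columnar defect are believed to be weakly pinned and to melt early into an interstitial liquid. I show that, with London repulsion and randomly placed columns, they are strongly caged just above $B_\phi$. An asymptotically exact sum rule gives their mean caging energy as $U_i=\epsilon_0B_\phi/(B-B_\phi)$ at low temperature and one quarter of this at high temperature. At matching, columns of depth $U_0\gg\epsilon_0$ already leave a fraction $\epsilon_0/U_0$ of the lines interstitial. The two temperature regimes are separated by $T^*\propto(B-B_\phi)^{-3/2}$. I prove within the two-fluid model that well below $T^*$ the tilt response of the interstitials is at most $Ce^{-cT^*/T}$ times that of free lines. Well above $T^*$, a comparable transverse field produces the full free response.

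---

Columnar defects made by heavy-ion irradiation pin the flux lines of a high-$T_c$ superconductor and raise its irreversibility line [1]. Nelson and Vinokur [2] described the pinned state as a Bose Glass, with localized lines and an infinite tilt modulus. Columns of mean spacing $d$ can hold all the lines only up to the matching field $B_\phi=\phi_0/d^2$.

Radzihovsky [3] argued that the additional lines are held only by the repulsion of the trapped ones, with an energy $U_i$ per unit length far below the column depth $U_0$. They then form a Weakly-pinned Bose Glass (WBG), which melts at $T_{WBG}\propto U_i^{1/2}(B-B_\phi)^{-1/4}$ into an Interstitial Liquid (IL). In the IL every interstitial responds to tilt as a free line. The scale $U_i$, on which this picture rests, was only guessed.

Vortex matter with dilute columns has since been studied analytically [4], numerically [5] and experimentally [6]. Near $B_\phi$, simulations by Wengel and Täuber [7] showed that long-range repulsion pushes lines off the columns, destroys the Mott insulator expected there, and can cage interstitials as deeply as trapped lines. To my knowledge, neither $U_i$ nor the number of interstitials has been calculated in this regime.

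In this Letter I calculate both, and I bound the tilt response. The mechanism is nonlinear screening, as in compensated semiconductors [8]. Let $x=(B-B_\phi)/B_\phi$. The number of columns in a region of size $\ell$ fluctuates by $\ell/d$, while the region contains $x\ell^2/d^2$ interstitials. Fluctuations on scales below $d/x$ therefore go unscreened.

Shklovskii and Müller [9] used such estimates for three-dimensional charged bosons, and the exponents below can be guessed by transposing their argument. The new results are the sum rule, the exact amplitudes and the proofs. The scaling argument is related to the exact equation of state of the two-dimensional plasma [10], and the logarithm that it differentiates also appears in random matching [11].

I take point-like columns at Poisson positions with density $n_\phi=1/d^2$. Each holds at most one line, which is straight. The $N_i$ interstitial lines are flexible, and the free energy is

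$$F=\int_0^L dz\Big[\frac{\tilde\epsilon_l}{2}\sum_{i=1}^{N_i}\Big(\frac{d\vec r_i}{dz}\Big)^2+\sum_{\rm pairs}2\epsilon_0K_0(r_{ij}/\lambda)+U_0N_v-\mu N\Big].\tag{1}$$

Here $N$ counts all lines, $N_v$ counts vacant columns, $\epsilon_0=(\phi_0/4\pi\lambda)^2$, and $\mu=\phi_0(H-H_{c1})/4\pi$. I treat two cases:

- In the *cold* case, $T=0$ and $U_0$ is finite.
- In the *locked* case, every column is filled and $T$ is arbitrary. This is the two-fluid model of Ref. [3].

Measure transverse lengths in units of $d$ and energies per length in units of $4\pi\epsilon_0$. For $L\to\infty$ the free energy per length is the ground-state energy [2] of

$$\mathcal H=-\kappa\sum_{i=1}^{N_i}\nabla_i^2+\sum_{\rm pairs}G(r_{ij})+uN_v-\lambda^2(1+f)N.\tag{2}$$

The parameters are $\kappa=T^2/(8\pi\tilde\epsilon_l\epsilon_0d^2)$, $u=U_0/4\pi\epsilon_0$ and $1+f=(H-H_{c1})/B_\phi$. The interaction has Fourier transform $\hat G=1/(k^2+m^2)$, with $m=1/\lambda$.

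Let $\mathcal G$ be the disorder-averaged ground-state energy per area, plus $\lambda^2(1+f)^2/2$. The side $\Lambda$ of the periodic box is sent to infinity first, along a sequence realizing the lower limit of $\mathcal G$. Brackets denote averages over position, thermal fluctuations and disorder. The letters $C,c$ denote positive constants.

Write $n_i$ and $n_v$ for the densities of interstitials and vacancies, so that $x=n_i-n_v$, and $K$ for the kinetic energy density in (2). If $X$ is the microscopic density of all lines, inserting one more straight line at $\vec r$ costs

$$\psi(\vec r)=G*(X-1-f).$$

I define the caging energy as its mean, $U=\langle\psi\rangle=\lambda^2(x-f)$. In physical units this is $U_i=\phi_0(B-H+H_{c1})/4\pi$, so it is measured by the reversible magnetization.

**Theorem 1.** *Let $\ell\to\infty$, holding fixed $f\ell\ge0$, $\lambda/\ell>0$, and either $u/\ell>0$ (cold) or $\kappa/\ell^3$ (locked). Then*

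$$xU+un_v+3K+m^2\langle(\psi-U)^2\rangle=\frac1{4\pi}+O(\ell^{-1/16}\ln\ell).\tag{3}$$

In physical units, with $n=B/\phi_0$ and $\langle\delta B^2\rangle$ the variance of the local induction, the limit of (3) reads

$$(n-n_\phi)U_i+n_vU_0+3K+\frac{\langle\delta B^2\rangle}{4\pi}=\epsilon_0n_\phi .\tag{4}$$

Define $\ell_*=\min(\lambda,1/x)$ and define $T^*$ by $\kappa/\ell_*^3=(T/T^*)^2$. For $1/x<\lambda$,

$$T^*=d\,(8\pi\tilde\epsilon_l\epsilon_0)^{1/2}\Big(\frac{B_\phi}{B-B_\phi}\Big)^{3/2}.\tag{5}$$

The sum rule has three consequences. In each, the stated limits are taken after that of Theorem 1.

*(a) In the cold case at $f=0$, as $\lambda/\ell\to\infty$,*
$$n_i\simeq n_v\simeq n_\phi\,\epsilon_0/U_0 .\tag{6}$$

*(b) For $f>0$, let $\lambda/\ell\to\infty$. Then let $fu\to\infty$ (cold) or $T/T^*\to0$ (locked). Then*
$$U_i\simeq\epsilon_0\,\frac{B_\phi}{B-B_\phi}.\tag{7}$$

*(c) In the locked case, let $T/T^*\to\infty$ at fixed $\lambda/\ell_T$, where $\ell_T=(\kappa/2f)^{1/4}$. Then let $\lambda/\ell_T\to\infty$. Then*
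$$U_i\simeq\frac{\epsilon_0}{4}\,\frac{B_\phi}{B-B_\phi}.\tag{8}$$

A transverse field $H_\perp$ replaces $\nabla_i$ by $\nabla_i-\vec\alpha$ in (2), where $\alpha=\phi_0H_\perp d/4\pi T$ [2]. Let $E(\alpha)$ be the principal eigenvalue. For free interstitials, $E(0)-E(\alpha)$ would equal $\kappa\alpha^2N_i$.

**Theorem 2.** *Consider the locked case at fixed $B>B_\phi$. There are universal constants $c,C$ such that, if $\ell_*\ge C$, $T\le cT^*$ and $\kappa\alpha^2\le c\ell_*$, then*

$$E(0)-E(\alpha)\le Ce^{-cT^*/T}\,\kappa\alpha^2N_i\tag{9}$$

*with probability tending to one as $\Lambda\to\infty$. By contrast, in limit (c) at fixed $H$ and fixed $\kappa\alpha^2f>0$, the transverse field lowers $\mathcal G$ by at least $(1-o(1))\kappa\alpha^2n_i$.*

The bound (9) includes $\alpha\to0$, so it also bounds the superfluid fraction of the equivalent bosons.

I now prove Theorem 1. The plan is to show that $\mathcal G$ is almost unchanged by $\ell\to s\ell$, and then to differentiate in $s$. Let $P$ be the microscopic density of columns and $\xi=P-1$. Put $(p,q)=\langle p\,G*q\rangle$ and $\|q\|^2=(q,q)$. For a smooth excess density $\sigma=\sigma_+-\sigma_-$, define

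$$\mathcal R[\xi,\sigma]=(\xi,\sigma-f)+\tfrac12\|\sigma-f\|^2+u\langle\sigma_-\rangle+\kappa\langle|\nabla\sqrt\sigma|^2\rangle .\tag{10}$$

The last term is absent in the cold case. In the locked case $\sigma\ge0$ is required and the $u$ term is absent.

The first step is a lower bound. Let $b=\ell^{1/4}$ and let $p_t$ be the heat kernel. Split $G=G_b+S$, where

$$S=\int_0^{b^2}e^{-m^2t}p_t\,dt\ \ge0,\qquad \hat G_b=e^{-b^2(k^2+m^2)}\hat G .$$

Both $\int S$ and $\int S^2$ are $O(b^2)$. A subscript $b$ on a norm means that $G_b$ replaces $G$. Poisson statistics give $\|\xi\|_b^2=G_b(0)=O(\ln\ell)$.

Drop the $S$-repulsion of all pairs involving an interstitial. The $S$-potential at a column due to the other columns has mean $\int S$ and variance $\int S^2$. By Cauchy–Schwarz, the $S$-energy of the trapped lines is therefore at least $\frac12\int S-C(b^2n_v+b\sqrt{n_v})$ per area. The $G_b$-energy is $\frac12\|X\|_b^2-\frac12(1+x)G_b(0)$. Completing the square gives

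$$\mathcal G\ge K+un_v+\tfrac12\|X-1-f\|_b^2-\tfrac12\|\xi\|_b^2-C\big[b^2(n_i+n_v)+b\sqrt{n_v}\big].\tag{11}$$

Filling every column and adding nothing shows that $\mathcal G\le\lambda^2f^2/2=O(1)$. The squared norm of $X-1-f$ is at least $(\lambda^2-b^2)(x-f)^2$. Together with $un_v$ it absorbs the bracket in (11), so

$$K,\ \|X-1-f\|_b^2=O(\ln\ell),\qquad n_i,\ n_v=O(\ell^{-1}\ln\ell).\tag{12}$$

Let $\sigma$ be the thermal average of $X-P$, convolved with $p_{b^2}$. Then $\langle\sigma_-\rangle\le n_v$. The Hoffmann-Ostenhof inequality [12] and convexity give $\kappa\langle|\nabla\sqrt\sigma|^2\rangle\le K$.

Let $|||q|||$ be the norm with Fourier weight $e^{b^2k^2}\hat G$, which dominates $\|q\|$. Apply Jensen's inequality to the thermal average. Up to a factor $e^{-m^2b^2}=1-O(\ell^{-3/2})$, the two norms in (11) then contribute at least $(\xi,\sigma-f)+\frac12|||\sigma-f|||^2$. Hence

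$$\mathcal G\ge\mathcal R[\xi,\sigma]-C\ell^{-1/4}\ln\ell,\qquad |||\sigma-f|||^2=O(\ln\ell).\tag{13}$$

The second step is an upper bound. Divide the box into cells of side $\Delta$, with $1\le\Delta\lesssim\lambda$. If cell $z$ contains $k_z$ columns, set $\xi_\Delta=k_z/\Delta^2-1$ there. Let $\sigma\ge-1-\xi_\Delta$ depend only on these counts.

Put the interstitials in the coherent state $\sqrt{\sigma_+}$, or at $T=0$ in a Poisson process of intensity $\sigma_+$. Empty a column at $\vec r$ independently with probability $\sigma_-/(1+\xi_\Delta)$. Given the counts, the columns are independent and uniform in their cells. The line density is therefore $1+\xi_\Delta+\sigma$. The pair density is the product of two such factors, minus $t(\vec r)t(\vec r')/k_z$ for points in the same cell, where $t=1+\xi_\Delta-\sigma_-$.

The mean of $G$ over pairs in one cell is $g_\Delta=\|\xi_\Delta\|^2=(2\pi)^{-1}\ln(\lambda/\Delta)+O(1)$. Expanding the subtracted term gives

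$$\begin{aligned}\mathcal G&\le\tfrac12\|\xi_\Delta+\sigma-f\|^2-\tfrac12g_\Delta+(u+C\ln\ell)\langle\sigma_-\rangle+\kappa\langle|\nabla\sqrt\sigma|^2\rangle\\&=\mathcal R[\xi_\Delta,\sigma]+C\langle\sigma_-\rangle\ln\ell .\end{aligned}\tag{14}$$

The minimizer of $\mathcal R[\xi_\Delta,\cdot]$ is an admissible $\sigma$. This is trivial in the locked case. In the cold case its potential solves the double obstacle problem, with obstacles $0$ and $u$ and a bounded source, and so lies in $W^{2,p}$ [13]. Thus $\sigma$ is negative only where the potential equals $u$, and there $\sigma=m^2u+f-\xi_\Delta\ge-1-\xi_\Delta$. Comparison with $\sigma=0$ gives $u\langle\sigma_-\rangle=O(\ln\ell)$. Therefore

$$\mathcal G\le\min\mathcal R[\xi_\Delta,\cdot]+C\ell^{-1}\ln^2\ell.\tag{15}$$

The third step exchanges one set of columns for another. Fix $s\in[\frac12,2]$ and choose $\Delta$, dividing $\Lambda$, within a factor of two of $\ell^{1/8}$. A centered Poisson variable can be coupled to a Gaussian of equal variance with mean-square difference bounded by a constant [14]. So each $k_z$ can be coupled, independently from cell to cell, to a Poisson count $k'_z$ of mean $s^2\Delta^2$, with

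$$\big\langle[(k_z-\Delta^2)-(k'_z-s^2\Delta^2)/s]^2\big\rangle\le C .$$

Let $\xi'=(k'_z-s^2\Delta^2)/(s\Delta^2)$ on cell $z$. Different cells contribute independently to $\xi-\xi'$, with zero mean. Within a cell, $G_b$ differs from $G_b(0)$ by $O(\Delta^2/b^2)$. It follows that

$$\|\xi-\xi'\|_b^2\le C\big[G_b(0)/\Delta^2+\Delta^2/b^2\big]=O(\ell^{-1/4}\ln\ell).$$

Since $|(\xi-\xi',\sigma-f)|\le C\|\xi-\xi'\|_b\,|||\sigma-f|||$, replacing $\xi$ by $\xi'$ in (13) costs $O(\ell^{-1/8}\ln\ell)$.

Now dilate space by $s$ and divide $\xi'$ and $\sigma$ by $s$. The noise becomes the cell noise of unit-density Poisson columns. Every term of (10) is unchanged if

$$(f,m,u,\kappa)\to(f/s,\ m/s,\ su,\ s^3\kappa),\tag{16}$$

which is the substitution $\ell\to s\ell$. Apply (15) to the dilated system, and repeat with $1/s$ in place of $s$. This gives

$$|\mathcal G(s\ell)-\mathcal G(\ell)|\le C\ell^{-1/8}\ln\ell .\tag{17}$$

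The errors are summable over doublings of $\ell$, so $\mathcal G$ has a limit $W$. The case $s=1$ shows that $W$ is also the limit of $\min\mathcal R[\xi_\Delta,\cdot]$.

Finally, use the ground state at $s=1$ as a trial state for the parameters (16). Its interaction and field energy is $\frac12\|X-1-f\|^2$ with the self-energy of each line removed. Using $(G*G)(0)=1/4\pi m^2$, the $s$-derivative of the trial energy at $s=1$ is

$$\Sigma=fU+un_v+3K+m^2\langle\psi^2\rangle-\frac{1+x}{4\pi}.\tag{18}$$

The derivatives of $1/(k^2+m^2/s^2)$ are bounded by $Cm^2\hat G^2$. With (12), the second derivative of the trial energy is therefore at most $C(\ln\ell+m^2\langle\psi^2\rangle)$. By (17), the trial energy cannot fall by more than $C\ell^{-1/8}\ln\ell$.

Taking $s-1$ to be a small negative constant shows that $m^2\langle\psi^2\rangle=O(\ln\ell)$. Taking $s-1=\pm\ell^{-1/16}$ then shows that $\Sigma=O(\ell^{-1/16}\ln\ell)$. Since $m^2U=x-f$, this is (3). ∎

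To obtain (a) and (b), I must show that $m^2\langle\psi^2\rangle$ vanishes as $\lambda/\ell\to\infty$. Put $\Omega=W+(4\pi)^{-1}\ln(\lambda/\ell)$. Using the ground state as a trial state at larger $m$ shows that $\Omega$ increases with $\lambda/\ell$. For $m\to\sqrt2\,m$, the kernel drops by at least $\frac12m^2\hat G^2$, so in the limit $\ell\to\infty$

$$m^2\langle\psi^2\rangle\le4\big[\Omega(\lambda)-\Omega(\lambda/\sqrt2)\big].\tag{19}$$

It suffices to bound $\Omega$ from above. In the cold case, use (14) with $\Delta\approx\ell$ and $\sigma=f-\xi_\Delta$. Then $u\langle\sigma_-\rangle=O(1)$, so $\Omega\le C$.

For $f>0$ one can also avoid vacancies. Take nested dyadic cells of sides $\Delta_j=2^j\Delta_0$, running from $\Delta_0\approx1/f$ to $\Delta_J\approx\lambda$. Let $\xi_j$ be the corresponding cell noises. Call a cell bad if it, or an ancestor, has a child of some level $i$ on which $|\xi_i-\xi_J|>f/2$. Define

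$$\sigma=f-\sum_{j<J}(\xi_j-\xi_{j+1})\,\mathbf 1\{\text{the level-}(j+1)\text{ cell is not bad}\}.$$

The sum telescopes, so $f/2\le\sigma\le3f/2$. By Chebyshev's inequality, a level-$(j+1)$ cell is bad with probability at most $C4^{-j}$.

The residual $\xi_0+\sigma-f$ consists of $\xi_J$, whose norm is $O(1)$, and the omitted terms. The $j$th omitted term has zero mean on each level-$(j+1)$ cell. Poincaré's and Hölder's inequalities bound its norm by $C\Delta_j\cdot\Delta_j^{-1}\cdot2^{-j/2}$, which is summable.

Smoothing $\sigma$ over the length $1/f$ changes the norm by $O(1)$ and leaves a kinetic term $O(\kappa f^3)$. So (14) bounds $\Omega$ uniformly in $\lambda/\ell$ and $u/\ell$.

Thus $\Omega$ has a finite limit $\omega$, and $m^2\langle\psi^2\rangle\to0$. In particular $x-f=m^2U=o(1/\ell)$. At $f=0$, Eq. (18) leaves $un_v\to1/4\pi$, which is (a).

For (b), trial states at $u/2$ and $\kappa/2$ give

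$$un_v\le2[\omega(u)-\omega(u/2)],\qquad K\le2[\omega(\kappa)-\omega(\kappa/2)] .$$

The function $\omega$ increases with $u$ and is bounded above, so the first bound vanishes as $fu\to\infty$. It also increases with $\kappa$ and is finite at $\kappa=0$, so the second vanishes as $T/T^*\to0$. Then (3) leaves $xU\to1/4\pi$, which is (7).

For (c), take $\ell=\ell_T$ and rescale $\mathcal R$ by (16) so that $\ell=1$. Then $\kappa=2f$, and $f\to\infty$ at fixed $m$. The kinetic term is $f|\nabla\sigma|^2/2\sigma$.

Let $\tau$ minimize the linearized functional $(\xi_\Delta,\tau)+\frac12\|\tau\|^2+\frac12\langle|\nabla\tau|^2\rangle$. Its Fourier transform is $-\hat\xi_\Delta\hat G/(\hat G+k^2)$, so $\tau$ and its first two derivatives have bounded fourth moments. The minimum tends to $W_0(1)$, where

$$W_0(t)=-\frac12\int\frac{d^2k}{(2\pi)^2}\,\frac{\hat G^2}{\hat G+tk^2}.$$

Clipping $\tau$ at $\pm\sqrt f$ and adding $f$ gives a trial $\sigma$ with $\sigma/f\to1$ uniformly. Hence $W\le W_0(1)+o(1)$.

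For the reverse inequality, write $\sigma=f+\tau+\chi$ and use

$$\frac{f|\nabla\sigma|^2}{2\sigma}\ge\nabla\tau\cdot\nabla\sigma-\frac{\sigma|\nabla\tau|^2}{2f}.$$

The equation for $\tau$ cancels the remaining terms linear in $\chi$, leaving

$$\mathcal R\ge W_0(1)+\tfrac12\|\chi\|^2-\frac{\langle(\tau+\chi)|\nabla\tau|^2\rangle}{2f}\ge W_0(1)-\frac Cf .$$

The last step holds because $|\nabla\tau|^2$ and its gradient are square integrable.

The same argument at $\kappa=2tf$ gives $W\to W_0(t)$. Trial states at nearby $t$ then force $K\to W_0'(1)$. As $m\to0$,

$$W_0'(1)\to\frac1{4\pi}\int_0^\infty\frac{k^3\,dk}{(1+k^4)^2}=\frac1{16\pi}.$$

Also $W_0(1)+(4\pi)^{-1}\ln(1/m)$ converges, so (19) removes the variance term. The sum rule gives $xU\to1/4\pi-3/16\pi=1/16\pi$, which is (8).

The same trial state proves the last assertion of Theorem 2. Insert independent lines of density $\sigma$, carrying a uniform current, into the Donsker–Varadhan variational formula for the principal eigenvalue [15]. The tilted energy is then at most the untilted trial energy minus

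$$\kappa\alpha^2\,\bar\sigma\,\big(2-\bar\sigma\,\overline{\sigma^{-1}}\big),$$

where bars are spatial means. The untilted trial energy is $W+o(1)$, and $\sigma/f\to1$ uniformly, so the assertion follows.

I now turn to the bound (9). Its proof starts from an exact inequality for the cage felt by one line, in the spirit of Ref. [12]. Fix $N=(1+x)\Lambda^2$ and drop the $\mu$ term. Add any bounded one-body potential $y\le0$ for the interstitials, and call the resulting Hamiltonian $\mathcal H_y$ and its ground-state energy $E_y$. The ground state is positive, so $E_y$ is also the minimum over unsymmetrized states. Write

$$\mathcal H_y=-\kappa\nabla_1^2+y(\vec r_1)+\Phi(\vec r_1)+\mathcal H',$$

where $\mathcal H'$ describes all the other lines and $\Phi$ is their potential.

Let $\varphi_\rho$ be a fixed smooth, normalized, radial orbital, scaled to have support of radius $\rho$. Put $I=\int\varphi_\rho^2\,I_0(mr)\,d^2r\ge1$ and

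$$\Gamma_\rho=G-I^{-1}\varphi_\rho^2*G .$$

The average of $K_0$ over a circle is $I_0(mr_<)K_0(mr_>)$. Hence $\Gamma_\rho\ge0$, it vanishes for $r>\rho$, and $\int\Gamma_\rho=\lambda^2(1-I^{-1})$. Keeping only the trapped lines in the $\Gamma_\rho$ term gives

$$\Phi\ge I^{-1}\varphi_\rho^2*\Phi+\Gamma_\rho*P .$$

Now put line 1 in the orbital $\varphi_\rho$ centered at $\vec r$, or else in the uniform orbital. The variational principle gives two operator inequalities for the other lines:

$$\mathcal H'+(\varphi_\rho^2*\Phi)(\vec r)\ge E_y-C\kappa/\rho^2,\qquad \mathcal H'+\lambda^2(1+x)\ge E_y .$$

Add them with weights $I^{-1}$ and $1-I^{-1}$. The result holds for each $\vec r$ and each $\rho$, so

$$\mathcal H_y-E_y\ge-\kappa\nabla_1^2+y(\vec r_1)+w(\vec r_1),\qquad w=\sup_\rho\big[\Gamma_\rho*(\xi-x)-C\kappa/\rho^2\big].\tag{20}$$

However the other interstitials rearrange, they cannot screen $w$, which depends only on the columns. For a single $\rho$, the region where $\Gamma_\rho*\xi>0$ is asymptotically at its percolation threshold. Several values of $\rho$ together produce a connected network of walls.

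**Lemma.** *For every $\varepsilon>0$ there are $\rho_1,\dots,\rho_J\le1$ and $\vartheta,\delta>0$ with the following property. If $R$ is large enough and $mR$ small enough, then with probability at least $1-\varepsilon$ a given $3R\times R$ rectangle is crossed lengthwise by a curve within distance $\delta R$ of which $\max_j\Gamma_{\rho_jR}*\xi\ge\vartheta R$.*

Cap the logarithmic singularity of $\Gamma$ at unit distance. Then $\Gamma*\xi$ is at least the capped field minus a constant. Divide the capped fields by $R$ and rescale space by $R$. Their increments over a distance $t$ have fourth moments $O(t^3)$. By the central limit theorem and Kolmogorov's criterion, they converge jointly in law, locally uniformly, to Gaussian fields $Z_\rho$.

Each $Z_\rho$ is a single white noise $\eta$ convolved with a nonnegative radial kernel of radius $\rho$. The fields for different $\rho$ have the same law up to scaling.

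Consider the highest level at which a square is crossed by $Z_\rho$. By planar duality and isotropy, its law is symmetric about zero. It has no atoms, because the constant Gaussian mode of $\eta$ shifts it linearly. So $\{Z_\rho>0\}$ crosses any square with probability $\frac12$.

Köhler-Schindler and Tassion [16] proved the following for bond percolation on $\mathbb Z^2$. If the measure is invariant under the lattice symmetries and positively associated, then the probability of crossing a $3{:}1$ rectangle the long way is at least a universal increasing homeomorphism of the probability of crossing it the short way.

Declare a bond open when $Z_\rho>0$ along it, and let the mesh tend to zero. The event $\mathcal A_\rho$ that $\{Z_\rho>0\}$ crosses the $3\times1$ rectangle lengthwise then has probability at least some $p_0>0$, for all $\rho$. By symmetry and positive association, $\{Z_\rho<0\}$ contains a circuit in each of a sequence of well-separated concentric annuli with probability at least $p_0^4$, independently. The probability that a positive cluster extends over a distance $k\rho$ therefore vanishes as $k\to\infty$.

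I next use an exploration argument of the type in Ref. [17]. Let $Q$ be a fixed box containing all the noise on which the events $\mathcal A_\rho$ depend. Determine $\mathcal A_\rho$ by revealing $\eta$ cell by cell, in cells of side $\rho$, following the positive clusters attached to the left edge. The expected revealed area $a_\rho$ tends to zero with $\rho$.

Unrevealed cells have zero mean and are independent of the outcome. The total revealed noise is a martingale with variance $a_\rho$. Hence

$$|{\rm Cov}(\mathbf 1_{\mathcal A_\rho},\eta(Q))|\le a_\rho^{1/2}\to0 .$$

Take a sequence $\rho_j\to0$ along which $\mathbf 1_{\mathcal A_{\rho_j}}$ has a weak $L^2$ limit $Y$. Condition $Y$ on the noise totals in any finite partition of $Q$. The result is an increasing function of independent Gaussians that is uncorrelated with their sum, so it is constant. Thus $Y$ is a constant, and it is at least $p_0$.

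On the event that no $\mathcal A_{\rho_j}$ occurs, every indicator vanishes, and so must $Y$. That event therefore has probability zero. Finitely many $\rho_j$ then give a crossing with probability above $1-\varepsilon/3$. Continuity of the fields supplies $\vartheta$ and $\delta$. The resulting event is open in the uniform topology, so the estimate passes back to Poisson columns. ∎

Tile the box with squares of side $R\approx c_1\ell_*$, with $c_1$ small. Call a square good if the four rectangles around it have crossings as in the Lemma. These form a circuit. Define the *wall* and the *core* as the open $\delta R$- and $\delta R/2$-neighborhoods of all such circuits.

Goodness has finite-range dependence. For small $\varepsilon$, the Peierls count shows that, with probability tending to one, every path across the box meets at least $c\Lambda/R$ good squares. It must cross their circuits, so it has length at least $c_2\Lambda$ inside the core, with $c_2$ universal.

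I now gauge the tilt into the core, following Leggett [18]. Take $\vec\alpha$ along the first axis. Let $D(\vec r)$ be the least length inside the core of a path from the left edge to $\vec r$, and set

$$\vec A=\alpha\Lambda\,\nabla\min(1,D/c_2\Lambda).$$

Then $\vec A$ vanishes outside the core, $|\vec A|\le\alpha/c_2$, and $\vec A-\vec\alpha$ is the gradient of a periodic function. A similarity transformation replaces $\vec\alpha$ by $\vec A$.

The real part of the transformed Hamiltonian is $\mathcal H_y$ with $y=-\kappa|\vec A|^2$. Let $\Psi$ be its ground state, and $N_{\rm core}$ the mean number of interstitials that $\Psi$ puts in the core. Then

$$E(\alpha)\ge E_y\ge E(0)-\kappa\alpha^2N_{\rm core}/c_2^2 .\tag{21}$$

It remains to bound $N_{\rm core}$, by Agmon's method [19]. Since $\int\Gamma_\rho\le C\rho^2$, choosing first $c_1$ and then the constant $c$ of Theorem 2 small enough gives $w+y\ge w_0=\vartheta R/2$ throughout the wall.

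Let $t(\vec r)$ be the distance to the complement of the wall, capped at $\delta R/2$. Put $g=e^{\gamma t}-1$, with $\kappa\gamma^2=w_0/4$. The expectation of $\mathcal H_y-E_y$ in the unnormalized state $g(\vec r_1)\Psi$ equals $\kappa\langle\Psi,|\nabla g|^2\Psi\rangle$. If $\nu$ is the interstitial density, (20) therefore gives

$$w_0\int\nu g^2\le\kappa\int\nu|\nabla g|^2\le\frac{w_0}{2}\int\nu\,(g^2+1).$$

Thus $\int\nu g^2\le N_i$, and

$$N_{\rm core}\le N_i\,(e^{\gamma\delta R/2}-1)^{-2}.$$

Since $\gamma R$ is proportional to $(\ell_*^3/\kappa)^{1/2}=T^*/T$, Eq. (21) proves (9). ∎

These results modify the phase diagram of Ref. [3] near the matching field. The separation $U_i\ll U_0$ requires $B-B_\phi\gg(\epsilon_0/U_0)B_\phi$. Closer to $B_\phi$, vacancies and interstitials coexist according to (4) and (6), and $B(H)$ has no Mott plateau on this scale. The proof of Theorem 2 shows that the walls between cages have a height at least of the order of (7), so $U_i$ is more than a thermodynamic average.

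With a field-independent $U_i$, the temperature $T_{WBG}$ of Ref. [3] gives $T^*/T_{WBG}\propto x^{-5/4}$. There is therefore a wide range of temperatures, previously assigned to a freely tilting IL, in which the tilt response is exponentially small. Such a liquid can exist only where $T^*(B)$ is at most of the order of the temperature at which the trapped lines leave their columns.

The most direct experimental test is the reversible magnetization,

$$B-H=-H_{c1}+\beta\,\frac{\phi_0}{4\pi\lambda^2}\,\frac{B_\phi}{B-B_\phi},\tag{22}$$

with $\beta=1$ for $T\ll T^*$ and $\beta=1/4$ for $T\gg T^*$. The amplitude contains neither the pin strength nor the line tension. The laws are asymptotic: they require $d/\lambda\ll x\ll1$ and columns strong enough to stay filled. In materials with $U_0\sim\epsilon_0$, only the trend can be expected.

The theorems have limits. I have not proved that the tilt response is exactly zero below $T^*$, or that the linear response is nonzero above it. So $T^*$ is not shown to be the irreversibility line itself, and I make no claim about resistivity. The constants in (9) are not explicit. Nothing here contradicts a return to the clean melting line for $B\gg B_\phi$.

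In summary, the interstitial caging energy just above $B_\phi$ is fixed by a sum rule with a universal right-hand side. It grows as $(B-B_\phi)^{-1}$ toward matching, and it keeps the interstitials exponentially stiff against tilt up to a temperature that grows as $(B-B_\phi)^{-3/2}$.

[1] L. Civale et al., Phys. Rev. Lett. **67**, 648 (1991).

[2] D. R. Nelson and V. M. Vinokur, Phys. Rev. Lett. **68**, 2398 (1992); Phys. Rev. B **48**, 13060 (1993).

[3] L. Radzihovsky, Phys. Rev. Lett. **74**, 4923 (1995); cond-mat/9505139.

[4] A. I. Larkin and V. M. Vinokur, Phys. Rev. Lett. **75**, 4666 (1995); A. V. Lopatin and V. M. Vinokur, ibid. **92**, 067008 (2004).

[5] C. Dasgupta and O. T. Valls, Phys. Rev. Lett. **91**, 127002 (2003); Y. Nonomura and X. Hu, Europhys. Lett. **65**, 533 (2004).

[6] S. S. Banerjee et al., Phys. Rev. Lett. **93**, 097002 (2004).

[7] C. Wengel and U. C. Täuber, Phys. Rev. Lett. **78**, 4845 (1997); Phys. Rev. B **58**, 6565 (1998).

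[8] B. I. Shklovskii and A. L. Efros, *Electronic Properties of Doped Semiconductors* (Springer, 1984).

[9] B. I. Shklovskii, arXiv:0708.2516; M. Müller and B. I. Shklovskii, arXiv:0812.4134.

[10] E. H. Hauge and P. C. Hemmer, Phys. Norv. **5**, 209 (1971).

[11] S. Caracciolo, C. Lucibello, G. Parisi, and G. Sicuro, Phys. Rev. E **90**, 012118 (2014); L. Ambrosio, F. Stra, and D. Trevisan, Probab. Theory Relat. Fields **173**, 433 (2019).

[12] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[13] D. Kinderlehrer and G. Stampacchia, *An Introduction to Variational Inequalities and Their Applications* (Academic Press, 1980).

[14] E. Rio, Ann. Inst. H. Poincaré Probab. Stat. **45**, 802 (2009).

[15] M. D. Donsker and S. R. S. Varadhan, Proc. Natl. Acad. Sci. USA **72**, 780 (1975).

[16] L. Köhler-Schindler and V. Tassion, Duke Math. J. **172**, 809 (2023), Theorem 1; arXiv:2011.04618.

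[17] R. O'Donnell and R. A. Servedio, SIAM J. Comput. **37**, 827 (2007).

[18] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

[19] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982).
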